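\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\CMF}{CMF}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\OT}{OT}

\title{A Short Count of Coherent Matching Fields and Tropical Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allamigeon, Chen, Gaubert and Goaoc proved that, for fixed $d$, the number of coherent matching fields of type $(n,d+1)$ and the number of combinatorial types of $n$ generic tropical hyperplanes in dimension $d$ are both $n^{d^2n+o(n)}$. We give a short proof that uses no tropical geometry. The lower bound rests on the fact that an even cycle has exactly two perfect matchings.

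The proof also removes a factor $(\log n)^{-d^2n}$ from their lower bound, so that both numbers are $n^{d^2n}2^{\pm O(n)}$. The same estimate follows for regular triangulations of $\Delta^{n-1}\times\Delta^d$ and, after a choice of signs, for tropical labeled order types.
\end{abstract}

\section{Introduction}

\subsection{Motivation: counting tropical structures}

An $n\times r$ matrix defines one assignment problem for each of its square submatrices. The solutions of these problems encode several discrete structures: coherent matching fields, arrangements of tropical hyperplanes, regular triangulations of products of simplices and, when signs are added, tropical order types. Allamigeon, Chen, Gaubert and Goaoc~\cite{ACGG} recently counted all of these at first order, in order to compare mean-payoff games with linear programs. Their upper bounds are short. Their lower bounds go through the geometry of tropical hyperplanes, first unsigned and then signed. We show that working with the assignment problems themselves gives an easier proof and a sharper result.

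\subsection{Contributions}

Throughout, $d\ge1$, $r\coloneqq d+1$ and $[n]\coloneqq\{1,\dots,n\}$.

\paragraph{Coherent matching fields and tropical hyperplane sequences.}

Let $W$ be an $n\times r$ matrix with entries in $\R\cup\{-\infty\}$. A \emph{matching} is a set $M\subseteq[n]\times[r]$ of positions, no two in the same row or column. Its \emph{weight} is $\sum_{(i,k)\in M}W_{ik}$. The matchings \emph{of} a square submatrix are those that occupy exactly its rows and columns. Suppose that for every $I\in\binom{[n]}r$ the submatrix $I\times[r]$ has a unique heaviest matching $M_I$. Then $(M_I)_I$ is a \emph{coherent matching field}, and we say that $W$ \emph{realizes} it. We write $\CMF(n,r)$ for the set of these fields. For $n<r$, its only element is the empty family.

A sequence of max-tropical hyperplanes with apices $u^1,\dots,u^n\in\R^r/\R(1,\dots,1)$ is described by the real matrix $W$ with rows $-u^1,\dots,-u^n$. The \emph{type} of a point $x\in\R^r$ is
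\[
T(x)\coloneqq\Bigl\{(i,k)\colon W_{ik}+x_k=\max_{\ell\in[r]}(W_{i\ell}+x_\ell)\Bigr\},
\]
and the \emph{combinatorial type} of the sequence is $\{T(x)\colon x\in\R^r\}$. The sequence is in \emph{general position} if every square submatrix of $W$, of any size, has a unique heaviest matching. We write $\CT(n,d)$ for the set of combinatorial types of sequences in general position.

\begin{theorem}\label{thm:main}
For all $n>d\ge1$, with $r=d+1$, we have:
\begin{itemize}
\item[(i)] $\#\CMF(n,r)=\phi(n,r)\,n^{d^2n}$, where
\[(2d)^{-4d^2n}\le\phi(n,r)\le(d!)^{-rn}.\]
\item[(ii)] $\#\CT(n,d)=\psi(n,d)\,n^{d^2n}$, where
\[(2d)^{-4d^2n}\le\psi(n,d)\le\bigl(e(n+r)\bigr)^{d^2r}(d!)^{-rn}.\]
\end{itemize}
\end{theorem}

\noindent
This implies the main theorem of~\cite[Theorem~1.1]{ACGG}. There $d$ is fixed, both lower bounds are $2^{-O(n)}(\log_2n)^{-d^2n}$, and the upper bounds are $2^{O(1)}(d!)^{-rn}$ and $2^{O(\log n)}(d!)^{-rn}$.

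\paragraph{Regular triangulations of products of simplices.}

Develin and Sturmfels~\cite[Theorem~1 and Section~4]{DS} showed that $\CT(n,d)$ is in bijection with the set $\RT(n,r)$ of regular triangulations of $\Delta^{n-1}\times\Delta^{r-1}$. Hence we also sharpen~\cite[Corollary~1.2]{ACGG}.

\begin{corollary}\label{cor:rt}
The bounds of Theorem~\ref{thm:main}\,(ii) hold for $\#\RT(n,r)$. In particular, $\#\RT(n,r)=n^{(r-1)^2n}2^{\pm O(n)}$ for fixed $r\ge2$.
\end{corollary}

\paragraph{Tropical order types.}

A sequence of $n$ points with nonzero coordinates in the signed tropical space of dimension $d$ is given, after homogenization, by a matrix of moduli $W\in\R^{n\times r}$ and a matrix of signs $E\in\{\pm1\}^{n\times r}$, with $W_{ir}=0$ and $E_{ir}=+1$ for all $i$. The \emph{sign} of a matching $M$ is the sign of the corresponding permutation times $\prod_{(i,k)\in M}E_{ik}$. The sequence is in \emph{general position} if, in each square submatrix, all heaviest matchings have the same sign. Its \emph{chirotope}, or labeled order type, records this sign for every $r\times r$ submatrix. We write $\OT(n,d)$ for the set of these chirotopes. The next result implies~\cite[Theorem~1.3]{ACGG}.

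\begin{theorem}\label{thm:signed}
For all $n>d\ge1$ we have $\#\OT(n,d)=\eta(n,d)\,n^{d^2n}$, where
\[2^{-dn}(2d)^{-4d^2n}\le\eta(n,d)\le2^{dn}(d!)^{-rn}.\]
\end{theorem}

\noindent
For fixed $d$ there are $n^{d^2n}2^{\pm O(n)}$ labeled order types of $n$ points in general position in $\R^d$~\cite{GP,Alon}. The real and tropical counts therefore differ by at most an exponential factor. We do not revisit the parity structures of~\cite[Theorem~1.4]{ACGG}, which are counted there by an independent elementary argument.

\subsection{Context and related work}

\paragraph{Earlier bounds.}

Coherent matching fields are due to Sturmfels and Zelevinsky~\cite{SZ}, who identified them with the vertices of a Minkowski sum of Birkhoff polytopes. Santos~\cite{Santos} proved that $\#\RT(n,r)=n^{\Theta(n)}$ for fixed $r$, and the constant in the exponent was found in~\cite{ACGG}. For $n=r$, Santos's upper bound is $2^{O(n^3\log n)}$, and Gordon and Petrov~\cite[Theorem~8]{GoPe} gave the lower bound $2^{\Omega(n^2)}$. As a by-product, Appendix~\ref{app} shows that the right order is $2^{\Theta(n^3)}$.

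\paragraph{What we borrow.}

Our upper bound is the argument of~\cite[Section~2]{ACGG}, with a tidier final estimate. The correspondence between types and matchings is also known~\cite{DS,FR,OY}. We prove both for completeness. For the lower bound we keep the plan of~\cite[Section~3.3]{ACGG}: $d^2$ clusters of $m$ points produce a grid with $m^d$ walls in each of $d$ directions, and the other points are inserted independently in its boxes. Our cluster centers are theirs, up to sign, scale and a relabeling of the columns for each direction. Such batched insertions were used earlier by Sauermann~\cite{Sau} and Scheucher~\cite{Sch}.

\paragraph{What is different.}

In~\cite{ACGG}, the grid lies in an auxiliary arrangement of min-tropical hyperplanes. Locating it and relating its boxes to matching fields requires the tropical Cramer rule, point--hyperplane duality, perturbation estimates, an extension lemma and a bijection of Fink and Rinc\'on. We replace all of these by Lemma~\ref{lem:cycle}, which reads each wall of the grid off one matching of the field. The signed case then needs a majority choice of signs in place of a second geometric construction.

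We also let each cluster carry an arbitrary matching field. The clusters are then no longer wasted in the count, so they can hold half of the rows rather than $n/\log n$ of them. This is why the logarithm disappears.

\section{The upper bounds of Theorem~\ref{thm:main}}\label{sec:upper}

Put $f(n)\coloneqq\#\CMF(n,r)$. Call a real matrix \emph{$\Q$-generic} if its entries are linearly independent over $\Q$. Its matchings then have pairwise distinct weights, so it realizes a field and describes hyperplanes in general position. We use two facts throughout the paper.
\begin{itemize}
\item \emph{Perturbation.} Any matrix can be made $\Q$-generic while keeping all strict inequalities between weights of matchings: replace $-\infty$ by a very negative number, then move the entries slightly.
\item \emph{Translation.} Adding one vector to all rows, or one constant to all entries of a row, changes the weights of all matchings of a given square submatrix by the same amount.
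\end{itemize}

\subsection{Coherent matching fields}

\begin{proposition}\label{prop:upper}
For $n\ge r$ we have $f(n)\le n^{d^2n}(d!)^{-rn}$.
\end{proposition}

\begin{proof}
For a field $\Lambda=(M_I)_I$, let $v(\Lambda)$ be the $n\times r$ matrix whose $(i,k)$ entry counts the sets $I$ with $(i,k)\in M_I$. For real $W$, the inner product $\langle W,v(\Lambda)\rangle$ is the total weight of the matchings $M_I$. So if $W$ realizes $\Lambda$, then $\langle W,v(\Lambda)\rangle>\langle W,v(\Lambda')\rangle$ for every $\Lambda'\ne\Lambda$. Hence $v$ is injective on $\CMF(n,r)$.

Each row of $v(\Lambda)$ consists of $d+1$ nonnegative integers with sum $N\coloneqq\binom{n-1}d$. We have $N+d\le\binom{n-1}d+\binom{n-1}{d-1}=\binom nd\le n^d/d!$. So each of the $n$ rows takes at most $\binom{N+d}d\le(N+d)^d/d!\le n^{d^2}(d!)^{-r}$ values.
\end{proof}

\subsection{From matching fields to hyperplane sequences}

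\begin{lemma}\label{lem:transfer}
For $n\ge r$ we have $f(n)\le\#\CT(n,d)\le f(n+r)$.
\end{lemma}

\begin{proof}
Let $W$ describe hyperplanes in general position, and call a matching \emph{optimal} if it is the heaviest one of its submatrix. We first check that the types and the optimal matchings determine each other.

A matching contained in $T(x)$ is optimal, since it uses only row maxima once $x$ is added to every row. Conversely, let $G\subseteq[n]\times[r]$ be a set in which every matching is optimal. Form $W'$ by adding $\varepsilon>0$ to the entries outside $G$, with $\varepsilon$ too small to change the optimal matchings. Draw an arc of length $W'_{ik}$ from column $k$ to row $i$ for each $(i,k)\in G$, and an arc of length $-W'_{ik}$ from row $i$ to column $k$ for each $(i,k)\in[n]\times[r]$. The length of a simple cycle is the weight of a matching in $G$ minus the weight of a matching of the same submatrix, so it is nonnegative. We can thus let $p_i$ and $x_k$ be the least lengths of walks ending at row $i$ and at column $k$. Then $W'_{ik}+x_k\le p_i$ everywhere, with equality on $G$. So the type $T(x)$ for $W$ agrees with $G$ in every row that $G$ meets.

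It follows that the types are exactly the sets that meet every row and contain only optimal matchings. Since subsets of optimal matchings are optimal, it also follows that the optimal matchings are exactly the matchings contained in types.

Every field is the family of optimal matchings of size $r$ of some $\Q$-generic matrix, which gives the first inequality. For the second, append to $W$ the $r\times r$ matrix with $0$ on the diagonal and $-\infty$ elsewhere. Take a set $K$ of old rows and the new rows indexed by $[r]\setminus J$, where $|K|=|J|$. The unique heaviest matching on these $r$ rows consists of diagonal zeros and the optimal matching of $K\times J$. So the enlarged matrix realizes a field that determines all optimal matchings of $W$, and hence the combinatorial type.
\end{proof}

Proposition~\ref{prop:upper} is the upper bound in Theorem~\ref{thm:main}\,(i). With Lemma~\ref{lem:transfer} it gives the one in~(ii), because $(n+r)^{n+r}\le n^n\bigl(e(n+r)\bigr)^r$.

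\section{The lower bounds of Theorem~\ref{thm:main}}\label{sec:lower}

We first exhibit an assignment problem whose solution tests the sign of a sum with one term per row. We then use it to prove a recurrence for $f$, and solve the recurrence.

\subsection{Preparation: the two matchings of a cycle}

Indices in $[r]$ are read modulo $r$. Let $e_1,\dots,e_r$ be the standard basis of $\R^r$. For $s\in[r]$ and $z\in\R^r$, put
\[
c^s\coloneqq e_{s-1}+e_s,\qquad\delta_s(z)\coloneqq z_s-z_{s-1}.
\]

\begin{lemma}\label{lem:cycle}
Let $z^1,\dots,z^r\in\R^r$ and $j\in[r]$. Consider the $r\times r$ matrix whose row $s$ is $z^s+L(c^s-c^j)$. For all large enough $L$, the two matchings
\[
M^+\coloneqq\{(s,s)\colon s\in[r]\}\qquad\text{and}\qquad M^-\coloneqq\{(s,s-1)\colon s\in[r]\}
\]
are strictly heavier than all its other matchings. The weight of $M^+$ minus that of $M^-$ is $\sum_{s\in[r]}\delta_s(z^s)$.
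\end{lemma}

\begin{proof}
By translation we may drop the common term $-Lc^j$. The terms $Lc^s$ give a matching a bonus $L$ for each row $s$ that takes column $s-1$ or $s$. Suppose that every row gets its bonus. If some row $s$ takes column $s$, then row $s+1$ must take column $s+1$, and so on around the cycle, so the matching is $M^+$. Otherwise it is $M^-$. Thus $M^+$ and $M^-$ get $rL$, and all other matchings get at most $(r-1)L$. Both claims follow.
\end{proof}

\subsection{Matrices with many extensions}

\begin{proposition}\label{prop:rec}
For all integers $m\ge1$ and $q\ge0$,
\begin{equation}\label{eq:rec}
f(d^2m+q)\ \ge\ f(m)^{d^2}\,m^{d^2q}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The blocks.} For each of the $d^2$ pairs $(j,s)$ with $j\in[d]$ and $s\in[r]\setminus\{j\}$, choose a field $\Lambda_{js}\in\CMF(m,r)$. For each of the $f(m)^{d^2}$ resulting tuples, fix real $m\times r$ matrices $Y_{js}$ realizing the fields $\Lambda_{js}$. By perturbation, we may assume that all their entries together are linearly independent over $\Q$.

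\emph{The boxes.} For $j\in[d]$, a \emph{$j$-selection} is a tuple $\y=(y^s)_{s\ne j}$ in which $y^s$ is a row of $Y_{js}$. Its \emph{threshold} is
\[
\theta_j(\y)\coloneqq-\sum_{s\ne j}\delta_s(y^s).
\]
By linear independence, the $m^d$ different $j$-selections have distinct thresholds. The linear map $(\delta_1,\dots,\delta_d)\colon\R^r\to\R^d$ is onto. So the hyperplanes $\delta_j(x)=\theta_j(\y)$, over all $j$ and $\y$, cut $\R^r$ into $(m^d+1)^d\ge m^{d^2}$ nonempty open regions, which we call \emph{boxes}. Choose a sequence of $q$ boxes, with repetitions allowed, and a point $x^i$ in the $i$th one.

\emph{The matrix.} Add $L(c^s-c^j)$ to every row of $Y_{js}$. Stack these $d^2$ blocks in a fixed order, and append the rows $x^1,\dots,x^q$. The row $x^i$ and the translated rows of a $j$-selection $\y$ form, up to order, the matrix of Lemma~\ref{lem:cycle} with $z^j=x^i$ and $z^s=y^s$ for $s\ne j$. Here $\sum_s\delta_s(z^s)=\delta_j(x^i)-\theta_j(\y)\ne0$. Take $L$ large enough for these finitely many submatrices. Then:
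\begin{itemize}
\item[(a)] block $(j,s)$ realizes $\Lambda_{js}$, by translation;
\item[(b)] the submatrix given by $x^i$ and a $j$-selection $\y$ has a unique heaviest matching, which is $M^+$ if $\delta_j(x^i)>\theta_j(\y)$ and $M^-$ otherwise.
\end{itemize}
After a perturbation, the matrix realizes a field $\Lambda\in\CMF(d^2m+q,r)$ that contains the matchings described in (a) and~(b).

By (a), $\Lambda$ determines the tuple $(\Lambda_{js})$, and hence the matrices $Y_{js}$ fixed for that tuple. By (b), it then determines the box of every $x^i$. So distinct choices give distinct fields, and there are at least $f(m)^{d^2}m^{d^2q}$ choices.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:solve}
Any function $f\colon\{1,2,\dots\}\to[1,\infty)$ that satisfies~\eqref{eq:rec} has $f(n)\ge(2d)^{-4d^2n}\,n^{d^2n}$ for all $n$.
\end{lemma}

\begin{proof}
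Put $D\coloneqq d^2$. We prove $f(n)\ge\bigl(n/(4D)^2\bigr)^{Dn}$ by induction on $n$. This is trivial for $n\le(4D)^2$. Otherwise let $m\coloneqq\lfloor n/(2D)\rfloor$, so that $2Dm\le n\le4Dm$. By~\eqref{eq:rec} with $q=n-Dm$ and the induction hypothesis,
\[
f(n)\ge\Bigl(\frac m{(4D)^2}\Bigr)^{D^2m}m^{D(n-Dm)}
=\frac{m^{Dn}}{(4D)^{2D^2m}}
\ge\Bigl(\frac m{4D}\Bigr)^{Dn}
\ge\Bigl(\frac n{(4D)^2}\Bigr)^{Dn}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:rec} and Lemma~\ref{lem:solve} give the lower bound in~(i), and Lemma~\ref{lem:transfer} carries it over to~(ii). This proves Theorem~\ref{thm:main}.

\section{The bounds of Theorem~\ref{thm:signed}}

Put $g(n)\coloneqq\#\OT(n,d)$, so that $g(n)=1$ for $n<r$. By translation we may drop the condition $W_{ir}=0$. We may also take $W$ to be $\Q$-generic, since a heaviest matching after perturbation was a heaviest matching before. Conversely, a $\Q$-generic $W$ is in general position with any signs.

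\paragraph{The upper bound.}

The chirotope is determined by the field of $W$ and the $dn$ free entries of $E$. Hence $g(n)\le2^{dn}f(n)$, and Proposition~\ref{prop:upper} applies.

\paragraph{The lower bound.}

We follow the proof of Proposition~\ref{prop:rec}, starting from a tuple of chirotopes $\chi_{js}\in\OT(m,d)$. For each tuple we fix realizations, which now consist of moduli $Y_{js}$ and of signs. All the rows $x^i$ receive the same signs $(\varepsilon_1,\dots,\varepsilon_r)$, with $\varepsilon_0=\varepsilon_r=+1$, chosen as follows.

In the submatrix given by $x^i$ and a $j$-selection $\y$, the matchings $M^+$ and $M^-$ differ by an $r$-cycle. The product of their signs is therefore $(-1)^d\,\varepsilon_{j-1}\varepsilon_j\,\tau(\y)$, where $\tau(\y)$ is the product over $s\ne j$ of the signs attached to the entries $y^s_{s-1}$ and $y^s_s$. For $j=1,\dots,d$ in turn, fix $\varepsilon_j$ so that $M^+$ and $M^-$ have opposite signs for at least half of the $j$-selections. Keep only the thresholds of these selections. They define at least $(m^d/2)^d$ boxes.

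Now choose $q$ of these boxes, build and perturb the matrix as before, and let $\chi$ be the resulting chirotope. As in (a), $\chi$ determines the tuple $(\chi_{js})$, and hence all the data fixed for it. For each kept selection, $\chi$ tells which of $M^+$ and $M^-$ is heavier. By (b), it therefore determines the box of every $x^i$. Thus
\[
g(d^2m+q)\ \ge\ g(m)^{d^2}\,2^{-dq}\,m^{d^2q}.
\]
This says that $n\mapsto2^{dn}g(n)$ satisfies~\eqref{eq:rec}, and Lemma~\ref{lem:solve} completes the proof of Theorem~\ref{thm:signed}.

\appendix

\section{Letting both simplices grow}\label{app}

This appendix is not needed for the results above. Sharing blocks between the directions $j$ gives an estimate that is uniform in both parameters.

\begin{proposition}
For $n\ge r\ge2$ we have $\log\#\RT(n,r)=\Theta\bigl(nr^2\log(2n/r)\bigr)$, with absolute implied constants.
\end{proposition}

\begin{proof}
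Recall that $\#\RT(n,r)=\#\CT(n,d)$. Section~\ref{sec:upper} and the inequality $d!\ge(d/e)^d$ give $\#\RT(n,r)\le f(n+r)\le(2en/d)^{2d^2n}$, which is the upper bound.

For the lower bound, fix $m\times r$ matrices $Y_1,\dots,Y_r$ whose entries together are linearly independent over $\Q$, and take $Y_{js}=Y_s$ in the proof of Proposition~\ref{prop:rec}. In block $(j,s)$, replace the entries outside columns $s-1$ and $s$ by $-\infty$. Property (b) still holds, since $M^+$ and $M^-$ avoid these entries. Up to constants added to its rows, block $(j,s)$ now depends only on $s$ and on $\delta_s(c^j)\in\{-1,0,1\}$. So $3r$ blocks suffice for (b), and $f(3rm+q)\ge m^{d^2q}$.

If $n\ge12r$, taking $m=\lfloor n/(6r)\rfloor\ge2$ gives $\#\RT(n,r)\ge f(n)\ge m^{d^2n/2}$, as required. If $24\le n<12r$, put $r'\coloneqq\lfloor n/12\rfloor$, so that $2\le r'<r$. By the proof of Lemma~\ref{lem:transfer}, a combinatorial type determines the field of the first $r'$ columns. Hence $\#\RT(n,r)\ge\#\CMF(n,r')\ge2^{\Omega(n^3)}$ by the previous case. For the finitely many cases with $n<24$, it suffices that $\#\RT(n,r)\ge f(n)\ge2$.
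\end{proof}

\end{document}
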